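\documentclass[11pt, letterpaper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage{hyperref}

\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\Ff}{\mathbb{F}}
\newcommand{\Fn}{\mathbb{F}_q^n}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\poly}{poly}
\renewcommand\leq{\leqslant}
\renewcommand\geq{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{A Short Proof of the Near Optimal Soundness\\ of the Cube versus Cube Test}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the cube versus cube test, a table specifies a polynomial of degree at most $d$ on every $3$-dimensional affine subspace of $\Fn$, and the tester compares two random entries on a plane that they share. Minzer and Zheng proved that if the test accepts with probability $\eps\geq 10^7d^6/q$, then one polynomial of degree at most $d$ matches an $\Omega(\eps)$ fraction of the entries.

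We give a short, self-contained proof of this theorem, in the sharper form that one polynomial matches at least an $\eps-520d/q$ fraction of the entries. The only tools are the Schwartz--Zippel lemma, a second moment estimate and interpolation. No other low degree test is invoked, and no eigenvalues of Grassmann graphs are needed.
\end{abstract}

\section{Introduction}

\subsection{Low degree testing}

Low degree tests check a purported Reed--Muller encoding by reading very little of it, and they lie at the core of the algebraic constructions of Probabilistically Checkable Proofs~\cite{RSu,AroraSafra,ALMSS}. The encodings in question list the restrictions of a polynomial to all affine subspaces of some small dimension. This paper concerns dimension $3$, in which case the subspaces are called \emph{cubes}. A \emph{cubes table} $T$ assigns to every cube $C\subseteq\Fn$ a degree $d$ polynomial\footnote{``Degree $d$'' always means total degree at most $d$.} $T(C)\colon C\to\Ff_q$, and the cube versus cube test on $T$ runs as follows:
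\begin{enumerate}
\item Sample a uniformly random affine plane $P\subseteq\Fn$.
\item Sample two cubes $C_1,C_2$ containing $P$, uniformly and independently.\footnote{Requiring $C_1\neq C_2$ can only lower the acceptance probability, so the results below apply to that version too.}
\item Accept exactly when $T(C_1)|_P=T(C_2)|_P$.
\end{enumerate}
The restrictions of one global polynomial always pass. The soundness question is how small the acceptance probability $\eps$ may be while still forcing some global polynomial to match an $\Omega(\eps)$ fraction of the table.

The first answers for small $\eps$ were given by Raz and Safra~\cite{RS} for planes and by Arora and Sudan~\cite{AS} for lines. Moshkovitz and Raz~\cite{MR} sharpened the analysis for planes; for recent progress on lines see~\cite{HKSS,DKTZ}. Bhangale, Dinur and Livni Navon~\cite{BDN} turned to cubes, and reached the threshold $\poly(d)/\sqrt q$ for the variant in which the two cubes are compared at a point. Minzer and Zheng then obtained the best possible dependence on $q$.

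\begin{theorem}[\cite{MZ}]\label{th:MZ}
If a cubes table $T$ passes the cube versus cube test with probability $\eps\geq 10^7d^6/q$, then some degree $d$ polynomial $g$ satisfies $g|_C=T(C)$ for an $\Omega(\eps)$ fraction of the cubes $C$.
\end{theorem}

Their proof relies on the Rubinfeld--Sudan test~\cite{RSu}, on the eigenvalues of Grassmann graphs and on the singular values of several inclusion graphs. It also involves repeated pruning of the acceptance probability and two dyadic decompositions. More recently, Bhangale and Richelson~\cite{BR} reached the threshold $O(d/q)$ already for the plane versus plane test, drawing on algebraic techniques from the analysis of line tests.

The purpose of this paper is to give an elementary proof of Theorem~\ref{th:MZ} that uses none of these tools. We prove it in the following form.

\begin{theorem}\label{th:main}
Let $\Ff_q$ be a finite field, and let $n\geq 3$ and $d\geq1$. If a cubes table $T$ passes the cube versus cube test with probability $\eps$, then there is a degree $d$ polynomial $g\colon\Fn\to\Ff_q$ with
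\[
\Pr_C\big[g|_C=T(C)\big]\geq \eps-\frac{520d}{q}.
\]
\end{theorem}

For $\eps\geq 10^7d^6/q$ the right hand side is at least $0.9999\,\eps$, so Theorem~\ref{th:MZ} follows. In view of~\cite{BR}, we do not claim the order $d/q$ of the threshold as new; the contribution is the proof. Our argument uses the third dimension in an essential way and does not recover the theorem of~\cite{BR} on planes. The constant $520$ has not been optimized.

\subsection{Proof Overview}

\paragraph{High level description.}
We fix a point $x$, decode a global polynomial $g_x$ from the cubes through $x$, and then remove the dependence on $x$. There are three steps, and each loses only an additive $O(d/q)$.
\begin{enumerate}
\item By a plurality vote, we assign a function to every line through $x$. On average over $x$, an $\eps-O(d/q)$ fraction of the cubes through $x$ agree with this assignment on most of their lines through $x$.
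\item Any such family of cubes is explained, apart from measure $O(d/q)$, by a single polynomial $g_x$.
\item For any table and any polynomials $(g_x)_x$, some polynomial does nearly as well on all cubes as $g_x$ does, on average, on the cubes through $x$.
\end{enumerate}

\paragraph{A more detailed description.}
In the first step, the vote is held among the cubes that give $x$ a certain value $\sigma$. Two cubes through a line rarely agree at a random point of it unless they agree on all of it, and this bounds the \emph{total} number of dissenting pairs over all $\sigma$. One weighted average then produces a good $\sigma$.

The second step is an induction on dimension. If the assignment is close to a polynomial on a small fraction of the hyperplanes through $x$ of some subspace, then it is close to a polynomial on that subspace. In each round we let the density of good subspaces halve, while the density that we need drops by a factor of $q$. The extra errors form a geometric series, so nothing depends on $n$.

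In the third step, we note that two different polynomials $g_x,g_y$ coincide on a random cube through $x$ and $y$ with probability at most $(d/q)^2$. Hence the points $x$ of a typical cube $C$ for which $g_x$ matches $T(C)$ essentially all carry the same polynomial. Since cubes sample points well, that polynomial is about as frequent in the whole space as it is in $C$.

Several of these ideas come from earlier work. Conditioning on a pair $(x,\sigma)$ and taking a plurality vote is the strategy of~\cite{BDN}, following~\cite{IKW}, and~\cite{BDN} also compares the tests with different intersection dimensions. Accounting for all values $\sigma$ together, and the $(d/q)^2$ bound for polynomials attached to two points, are taken from~\cite{MZ}. Interpolating consistent hyperplanes inside an induction on dimension goes back to~\cite{RS,MR}, and lemmas passing from closeness on many hyperplanes to global closeness appear in~\cite{BKSSZ,HSS,KMZ}. The simplification has two main sources. We start the induction directly from a sparse family of cubes through one point, which makes the Rubinfeld--Sudan test unnecessary. We also isolate the third step as an inequality that makes no reference to the test, which replaces the pruning and the dyadic decompositions of~\cite{MZ}.

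\section{Preliminaries}

\subsection{Notations}

Theorem~\ref{th:main} is trivial when $q\leq 520d$, so we assume throughout that $q>520d$. In particular, we may identify degree $d$ polynomials with the functions they define. All subspaces are affine, and the empty set counts as a subspace of dimension $-1$. The letters $\ell$, $P$ and $C$ stand for lines, planes and cubes. Random choices are uniform subject to the indicated constraints.

We fix a table $T$ that passes the test with probability $\eps$. Let $\C_x$ be the set of cubes containing the point $x$. For a set of cubes $S$, write $\mu(S)=\Pr_C[C\in S]$ and $\mu_x(S)=\Pr_{C\in\C_x}[C\in S]$. For a degree $d$ polynomial $g$ on $\Fn$, put
\[
\F_g=\{C \mid T(C)=g|_C\}.
\]

A \emph{lines table at $x$} is a map $f$ assigning to each line $\ell\ni x$ a function $f(\ell)\colon\ell\to\Ff_q$. For a subspace $V\supsetneq\{x\}$ and a function $h$ defined on $V$, let
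\[
\err^f_V(h)=\Pr_{\ell:\ x\in\ell\subseteq V}\big[h|_\ell\neq f(\ell)\big],
\qquad\qquad
\G(f)=\Big\{C\in\C_x \;\Big|\; \err^f_C(T(C))\leq \tfrac18\Big\}.
\]

Two simple inequalities will each be used twice. If nonnegative numbers $w_i$ have sum $s$ and maximum $m$, then
\begin{equation}\label{eq:plurality}
s(s-m)\leq s^2-\sum_i w_i^2=\sum_{i\neq j}w_iw_j.
\end{equation}
If $Z_i$ are finitely many random variables, then by Jensen's inequality
\begin{equation}\label{eq:max}
\E\Big[\max_i\big|Z_i-\E [Z_i]\big|\Big]\leq\Big(\sum_i\var[Z_i]\Big)^{1/2}.
\end{equation}

\subsection{Distance and Sampling}

The Schwartz--Zippel lemma says that two distinct degree $d$ polynomials on a subspace agree on at most a $d/q$ fraction of its points. We use the following version.

\begin{lemma}\label{lm:SZ}
Let $B\subsetneq V$ be subspaces, and let $h\neq h'$ be degree $d$ polynomials on $V$. If $A$ is a random subspace with $B\subset A\subseteq V$ and $\dim A=\dim B+1$, then $\Pr_A[h|_A=h'|_A]\leq d/q$.
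\end{lemma}
\begin{proof}
We may assume $h|_B=h'|_B$, as otherwise the probability is $0$. The set on which $h$ and $h'$ agree then contains $B$ and has density at most $d/q$ in $V$, so it has density at most $d/q$ in $V\setminus B$. The sets $A\setminus B$ partition $V\setminus B$ into parts of equal size, and the claim follows.
\end{proof}

The next lemma is the standard pairwise independence estimate. It is the only expansion property we need.

\begin{lemma}\label{lm:sampling}
Fix subspaces $B\subset V$ and $j\geq1$. Let $B\subset A\subset U\subseteq V$ be a random chain of subspaces with $\dim A=\dim B+1$ and $\dim U=\dim A+j$. Then for all real valued functions $\phi$ and $\psi$,
\[
\var\big[\E[\phi(A)\mid U]\big]\leq q^{-j}\var[\phi(A)],
\qquad\qquad
\var\big[\E[\psi(U)\mid A]\big]\leq q^{-j}\var[\psi(U)].
\]
\end{lemma}
\begin{proof}
Assume that $\phi$ and $\psi$ have mean zero. Each $U$ contains the same number $N\geq q^j$ of subspaces $A$, so
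\[
\var\big[\E[\phi(A)\mid U]\big]=\frac1N\E[\phi(A)^2]+\Big(1-\frac1N\Big)\E[\phi(A)\phi(A')],
\]
where $A\neq A'$ are chosen at random inside $U$. Any two distinct $A,A'$ span a subspace of dimension $\dim B+2$, and thus lie in the same number of subspaces $U$. Hence $(A,A')$ is uniform over all distinct pairs. As $\sum_{A\neq A'}\phi(A)\phi(A')=-\sum_A\phi(A)^2\leq0$, the first inequality follows.

For the second, take $\phi(A)=\E[\psi(U)\mid A]$. By Cauchy--Schwarz and the first inequality,
\[
\E[\phi(A)^2]=\E\big[\psi(U)\E[\phi(A)\mid U]\big]\leq\big(\E[\psi(U)^2]\cdot q^{-j}\E[\phi(A)^2]\big)^{1/2}.\qedhere
\]
\end{proof}

\section{The Main Argument}

\subsection{From the Test to a Lines Table}

This section contains the only use of the assumption that $T$ passes the test.

\begin{lemma}\label{lm:vote}
One can choose a lines table $f_x$ at each point $x$ so that $\E_x\big[\mu_x(\G(f_x))\big]\geq\eps-18d/q$.
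\end{lemma}
\begin{proof}
Fix $x$, and suppress it from the notation. For $\sigma\in\Ff_q$ and a point, line or plane $B\ni x$, let
\[
a_\sigma(B)=\Pr_{C\supset B}[T(C)(x)=\sigma],
\qquad\qquad \alpha_\sigma=a_\sigma(\{x\}),
\]
so that $\sum_\sigma a_\sigma(B)=1$. Apply the second inequality of Lemma~\ref{lm:sampling} to the indicator of $T(C)(x)=\sigma$, once with $B$ a line $\ell\ni x$ and once with $B=\{x\}$. The variance of an indicator is at most its mean, so summing over $\sigma$ gives
\begin{equation}\label{eq:variances}
\sum_\sigma\var_{P\supset\ell}[a_\sigma(P)]\leq\frac1q,
\qquad\qquad
\sum_\sigma\var_{\ell\ni x}[a_\sigma(\ell)]\leq\frac1{q^2}.
\end{equation}
Consequently $\E_{P\ni x}\big[\sum_\sigma a_\sigma(P)^2\big]\leq\sum_\sigma\alpha_\sigma^2+2/q$. The left hand side is the probability that the entries of two independent cubes through a random plane $P\ni x$ agree at $x$. Its average over $x$ is at least $\eps$, and so
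\begin{equation}\label{eq:collision}
\E_x\Big[\sum_\sigma\alpha_\sigma^2\Big]\geq\eps-\frac2q.
\end{equation}

For a line $\ell\ni x$, let $f_\sigma(\ell)$ be a most frequent value of $T(C)|_\ell$ among the cubes $C\supset\ell$ with $T(C)(x)=\sigma$; if there are no such cubes, choose it arbitrarily. Define
\begin{align*}
b_\sigma(\ell)&=\Pr_{C\supset\ell}\big[T(C)(x)=\sigma,\ T(C)|_\ell\neq f_\sigma(\ell)\big],\\
\gamma_x&=\Pr_{\ell\ni x;\ C,C'\supset\ell}\big[T(C)(x)=T(C')(x),\ T(C)|_\ell\neq T(C')|_\ell\big],
\end{align*}
where $C$ and $C'$ are independent given $\ell$. When $x$ is random we may draw it last, as a random point of $\ell$. Thus $\E_x[\gamma_x]\leq d/q$ by the Schwartz--Zippel lemma.

For each $\ell$ and $\sigma$, apply~\eqref{eq:plurality} to the numbers $\Pr_{C\supset\ell}[T(C)|_\ell=h]$, where $h$ ranges over the functions on $\ell$ with $h(x)=\sigma$. Here $s=a_\sigma(\ell)$ and $s-m=b_\sigma(\ell)$, so we get $\E_\ell\big[\sum_\sigma a_\sigma(\ell)b_\sigma(\ell)\big]\leq\gamma_x$. Since $\sum_\sigma b_\sigma(\ell)\leq1$, it follows from~\eqref{eq:max} and~\eqref{eq:variances} that
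\begin{equation}\label{eq:dissent}
\sum_\sigma\alpha_\sigma\E_\ell[b_\sigma(\ell)]
\leq\gamma_x+\E_\ell\Big[\max_\sigma|a_\sigma(\ell)-\alpha_\sigma|\Big]
\leq\gamma_x+\frac1q.
\end{equation}

Choosing the cube before the line shows that $\E_\ell[b_\sigma(\ell)]=\E_{C\in\C_x}\big[\mathbf 1_{T(C)(x)=\sigma}\cdot\err_C^{f_\sigma}(T(C))\big]$. By Markov's inequality, $\mu_x(\G(f_\sigma))\geq\alpha_\sigma-8\E_\ell[b_\sigma(\ell)]$. Let $f_x$ be a table $f_\sigma$ that maximizes $\mu_x(\G(f_\sigma))$. As the $\alpha_\sigma$ sum to $1$, inequality~\eqref{eq:dissent} gives
\[
\mu_x(\G(f_x))\geq\sum_\sigma\alpha_\sigma\,\mu_x(\G(f_\sigma))\geq\sum_\sigma\alpha_\sigma^2-8\gamma_x-\frac8q.
\]
Averaging over $x$ and using~\eqref{eq:collision} yields the lower bound $\eps-(8d+10)/q\geq\eps-18d/q$.
\end{proof}

\subsection{From a Lines Table to a Polynomial}

Throughout this section we fix a point $x$ and a lines table $f$ at $x$, and abbreviate $\err^f$ to $\err$. Our goal is the following lemma.

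\begin{lemma}\label{lm:decode}
There is a degree $d$ polynomial $g$ on $\Fn$ with $\mu_x(\F_g)\geq\mu_x(\G(f))-500d/q$.
\end{lemma}

Call a subspace $V\supsetneq\{x\}$ \emph{$t$-good} if $\err_V(h)\leq t$ for some degree $d$ polynomial $h$ on $V$. If $h$ is any function on $V$, and $U$ is a random $r$-dimensional subspace with $x\in U\subseteq V$ and $r\geq2$, then Lemma~\ref{lm:sampling} with $B=\{x\}$ and Chebyshev's inequality give, for all $\lambda>0$,
\begin{equation}\label{eq:cheb}
\Pr_U\big[|\err_U(h)-\err_V(h)|\geq\lambda\big]\leq\frac1{4\lambda^2q^{r-1}}.
\end{equation}
We first show how to go up by one dimension.

\begin{lemma}\label{lm:step}
Let $k\geq3$, $t\leq1/4$ and $\eta\geq250d/q^{k-2}$, and let $V\ni x$ be a subspace of dimension $k+1$. If at least an $\eta$ fraction of the hyperplanes of $V$ through $x$ are $t$-good, then $V$ is $t'$-good for $t'=t+(\eta q^{k-1})^{-1/2}$.
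\end{lemma}
\begin{proof}
Let $M\geq q^k$ be the number of hyperplanes of $V$ through $x$, and set $D=M/q^{k-2}\geq q^2$. For every $t$-good hyperplane $H\ni x$, fix a degree $d$ polynomial $h_H$ on $H$ with $\err_H(h_H)\leq t$.

\medskip\noindent\emph{Most pairs are consistent.}
Say that a $t$-good $H$ \emph{rejects} a hyperplane $H'\neq H$ through $x$ if $\err_{H\cap H'}(h_H)>9/20$. Two $t$-good hyperplanes \emph{conflict} if one of them rejects the other. If $H\neq H'$ do not conflict, then $h_H$ and $h_{H'}$ both agree with $f$ on at least $1/10>d/q$ of the lines through $x$ in $H\cap H'$. By Lemma~\ref{lm:SZ}, they then coincide on $H\cap H'$.

For fixed $H$ and random $H'\neq H$, the intersection $H\cap H'$ is a uniformly random $(k-1)$-dimensional subspace of $H$ through $x$. By~\eqref{eq:cheb} with $\lambda=1/5$, each $H$ rejects at most $25D/4$ hyperplanes. The conflict graph therefore has average degree at most $25D/2$. So there is a set $\Hh_0$ of at least $\eta M/2$ $t$-good hyperplanes, each having at most $25D$ conflicts.

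\medskip\noindent\emph{Selecting $d+1$ hyperplanes.}
For $j=1,\ldots,d+1$, pick any $H_j\in\Hh_{j-1}$. Form $\Hh_j$ from $\Hh_{j-1}$ by deleting $H_j$, the hyperplanes that conflict with $H_j$, and the hyperplanes that contain $H_i\cap H_j$ for some $i<j$. Besides $H_i$ and $H_j$, exactly $q-1$ hyperplanes of $V$ contain $H_i\cap H_j$, so each round deletes at most $25D+1+d(q-1)\leq26D$ hyperplanes. Since $26(d+1)D\leq 52dD\leq\eta M/4$, the process never gets stuck, and $|\Hh_{d+1}|\geq\eta M/4$.

For $H\in\Hh_j$, the intersections $H\cap H_1,\ldots,H\cap H_j$ are distinct hyperplanes of $H$. Indeed, if $H\cap H_i=H\cap H_{i'}$ with $i\neq i'$, then by dimension both equal $H_i\cap H_{i'}$, and $H$ would have been deleted. Moreover, $h_H$ coincides with $h_{H_i}$ on $H\cap H_i$ for every $i\leq j$.

\medskip\noindent\emph{Interpolation.}
Let $L_i$ be an affine function on $V$ whose zero set is $H_i$. Starting with $g_0=0$, we construct degree $d$ polynomials $g_j$ on $V$ such that $g_j|_{H_i}=h_{H_i}$ for all $i\leq j$. Given $g_j$ and any $H\in\Hh_j$, the polynomial $h_H-g_j|_H$ has degree less than $q$ and vanishes on the distinct hyperplanes $H\cap H_1,\ldots,H\cap H_j$ of $H$. It is therefore divisible by the product of their equations:
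\[
h_H-g_j|_H=(L_1\cdots L_j)|_H\cdot R,\qquad\text{where $R=0$ or $\deg R\leq d-j$}.
\]
If $j\leq d$, take $H=H_{j+1}$, extend $R$ to $V$ without raising its degree, and set $g_{j+1}=g_j+L_1\cdots L_j\cdot R$. If $j=d+1$, then necessarily $R=0$. Thus $g=g_{d+1}$ satisfies $g|_H=h_H$ for every $H\in\Hh_{d+1}$.

In particular, $\err_H(g)\leq t$ for at least an $\eta/4$ fraction of the hyperplanes through $x$. If $\lambda=\err_V(g)-t$ is positive, then~\eqref{eq:cheb} gives $\eta/4\leq1/(4\lambda^2q^{k-1})$, that is, $\lambda\leq(\eta q^{k-1})^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:decode}]
Let $\delta=500d/q$ and $t_k=1/4-2^{-k}$. We may assume $\mu_x(\G(f))\geq\delta$, since otherwise any $g$ will do. We claim that for $3\leq k\leq n$, at least a $2^{3-k}\delta$ fraction of the $k$-dimensional subspaces through $x$ are $t_k$-good.

For $k=3$ this holds because the cubes in $\G(f)$ are $1/8$-good. Suppose it holds for some $k<n$, and let $\eta=2^{2-k}\delta$. A random hyperplane through $x$ of a random $(k+1)$-dimensional subspace $V\ni x$ is $t_k$-good with probability at least $2\eta$. Hence, for at least an $\eta$ fraction of the subspaces $V$, at least an $\eta$ fraction of their hyperplanes through $x$ are $t_k$-good. We have
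\[
\eta q^{k-2}=250d\,(q/2)^{k-3}\geq250d,
\qquad\qquad
\eta q^{k-1}=250dq\,(q/2)^{k-3}\geq4^{k+1}.
\]
By Lemma~\ref{lm:step}, each such $V$ is good with parameter $t_k+2^{-k-1}=t_{k+1}$. This proves the claim.

The only subspace of dimension $n$ is $\Fn$, so the case $k=n$ provides a degree $d$ polynomial $g$ with $\err_{\Fn}(g)\leq1/4$. By~\eqref{eq:cheb}, at most a $4/q^2\leq\delta$ fraction of the cubes in $\C_x$ have $\err_C(g)\geq1/2$. For every other cube $C\in\G(f)$, the polynomials $g|_C$ and $T(C)$ coincide on at least $3/8>d/q$ of the lines through $x$ in $C$. By Lemma~\ref{lm:SZ}, such a cube belongs to $\F_g$.
\end{proof}

\subsection{Removing the Base Point}

We now pass from the cubes through a point to all cubes. The following lemma holds for every table $T$.

\begin{lemma}\label{lm:remove}
If a degree $d$ polynomial $g_x$ on $\Fn$ is given for each point $x$, then
\[
\E_x\big[\mu_x(\F_{g_x})\big]\leq\max_g\mu(\F_g)+\frac{2d}{q},
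\]
where $g$ ranges over the degree $d$ polynomials on $\Fn$.
\end{lemma}
\begin{proof}
For each polynomial $g$ and cube $C$, define
\[
p_g=\Pr_{x\in\Fn}[g_x=g],\qquad
r_g(C)=\Pr_{x\in C}[g_x=g],\qquad
w_g(C)=\mathbf 1_{C\in\F_g}\cdot r_g(C).
\]
Let $s(C)=\sum_gw_g(C)$ and $m(C)=\max_gw_g(C)$. Since $s(C)=\Pr_{x\in C}[C\in\F_{g_x}]$, the quantity we wish to bound is $\E_C[s(C)]$.

We first compare $s$ with $m$. By~\eqref{eq:plurality}, for independent points $x,y\in C$,
\[
(s(C)-m(C))^2\leq\sum_{g\neq g'}w_g(C)w_{g'}(C)\leq\Pr_{x,y\in C}\big[g_x\neq g_y,\ g_x|_C=g_y|_C\big].
\]
Average over $C$, and condition on $x,y$ with $g_x\neq g_y$. Then $x\neq y$, and $C$ is a random cube containing the line $\ell$ through $x$ and $y$. It can be generated by choosing a plane $P\supset\ell$ and then a cube $C\supset P$. Applying Lemma~\ref{lm:SZ} to each of these two choices shows that $g_x|_C=g_y|_C$ with probability at most $(d/q)^2$. By Jensen's inequality, $\E_C[s(C)-m(C)]\leq d/q$.

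To bound $m$, note that
\[
m(C)\leq\sum_gp_g\mathbf 1_{C\in\F_g}+\max_g|r_g(C)-p_g|.
\]
The first term has expectation $\sum_gp_g\,\mu(\F_g)\leq\max_g\mu(\F_g)$. Lemma~\ref{lm:sampling} with $B=\emptyset$ gives $\var_C[r_g(C)]\leq p_g/q^3$, so by~\eqref{eq:max} the second term has expectation at most $q^{-3/2}\leq d/q$. Adding the three bounds proves the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}

Take the lines tables $f_x$ from Lemma~\ref{lm:vote}, and for each $x$ let $g_x$ be the polynomial that Lemma~\ref{lm:decode} provides for $f_x$. By Lemma~\ref{lm:remove},
\[
\max_g\mu(\F_g)
\geq\E_x\big[\mu_x(\F_{g_x})\big]-\frac{2d}q
\geq\E_x\big[\mu_x(\G(f_x))\big]-\frac{502d}q
\geq\eps-\frac{520d}q,
\]
as required.\qed

\medskip
The acceptance probability entered the proof only through~\eqref{eq:collision}. The left hand side of that inequality is exactly the probability that the entries of two independent cubes through a random point agree at that point. Theorem~\ref{th:main} therefore holds without change for the variant of the test studied in~\cite{BDN}.

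\end{document}
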